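# A linear bound for the representation dimension of group algebras with an abelian Sylow $p$-subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peacock proved that a group algebra whose Sylow $p$-subgroup is elementary abelian of rank $r$ has representation dimension at most $p^r$. We lower this bound to $4r-2$ and prove it for every block with an elementary abelian defect group. Over an algebraically closed field we obtain the same bound for every finite group with an abelian Sylow $p$-subgroup of rank $r$. Since $r+1$ is a known lower bound, the order of growth is optimal.

## 1 Introduction

Auslander defined representation dimension in [Aus71] and bounded it, for self-injective algebras, by the Loewy length. Iyama [Iya03] proved that it is always finite and Rouquier [Rou06] that it is unbounded. Oppermann [Opp07] showed that a block whose defect group has $p$-rank $r\geq1$ has representation dimension at least $r+1$.

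Upper bounds of comparable size are known in special cases. The bound $2r$ holds for abelian $p$-groups, by the estimate for tensor products in [Xi00], and for symmetric groups of degree less than $p^2$, by work of Bergh and Erdmann [BE11]. For an arbitrary group $G$ with an elementary abelian Sylow $p$-subgroup of rank $r$, Peacock [Pea19] proved that $\operatorname{rep\,dim}kG\leq p^r$. We replace this by a bound that is linear in $r$ and uniform in $p$.

**Theorem 4:**
> Let $k$ be a field of characteristic $p$ and let $B$ be a block of a finite group algebra $kG$. If $B$ has an elementary abelian defect group of rank $r\geq1$, then
> $$\operatorname{rep\,dim}B\leq\min\{4r-2,\ 4r(1-1/p)\}.$$
> The same bound holds for $kG$ if its Sylow $p$-subgroup is elementary abelian of rank $r$.

This is smaller than $p^r$ except when $p^r$ is $2$ or $4$, where the two bounds agree. With the classification of finite simple groups we can also allow any exponent.

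**Theorem 6:**
> Let $k$ be an algebraically closed field of characteristic $p$. If $G$ is a finite group with an abelian Sylow $p$-subgroup of rank $r\geq1$, then
> $$\operatorname{rep\,dim}kG\leq4r-2.$$
> If $p=2$, or if $G$ is $p$-solvable, then $\operatorname{rep\,dim}kG\leq3r-1$.

Together with Oppermann's result, these theorems determine the representation dimension to within a factor of four. We do not reach the bound $2r$ for all $p$, and we do not treat non-abelian Sylow subgroups.

The preprint [Xi20] asserts that $\operatorname{rep\,dim}kG=\operatorname{rep\,dim}kP$ for any Sylow $p$-subgroup $P$, which would give $2r$ in the abelian case. Two steps in its argument are incorrect. It takes the bimodule $kG$ to lie in $\operatorname{add}({}_{kH}kH_{kH})$ whenever $H$ is normal, and this fails for $C_2\times C_2\trianglelefteq A_4$ in characteristic $2$. It also passes from $P$ to a normal subgroup by repeatedly taking normalisers, whereas $N_G(P)$ is self-normalising. To our knowledge the asserted equality remains open.

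Section 2 fixes notation and recalls two standard tools. Section 3 reduces the problem to a $p$-subgroup and outlines the method. The main calculation and the proof of theorem 4 are in section 4, and theorem 6 is deduced in section 5.

## 2 Preliminaries

Throughout, $k$ is a field of characteristic $p$ and modules are finite dimensional.

### 2.1 Representation dimension

**Definition** (Representation dimension)**.** The *representation dimension* of a finite dimensional algebra $A$ is the least value of $\operatorname{gl\,dim}\operatorname{End}_A(M)$, as $M$ ranges over the modules that are both generators and cogenerators.

For a self-injective algebra every generator is a cogenerator. We write $\operatorname{add}M$ for the class of summands of finite direct sums of copies of $M$.

**Theorem 1:** *Auslander* [Aus71]
> Let $M$ be a generator and cogenerator for $A$, and let $d\geq2$. Then $\operatorname{gl\,dim}\operatorname{End}_A(M)\leq d$ if and only if $\operatorname{Hom}_A(M,X)$ has projective dimension at most $d-2$ for every $A$-module $X$.

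Let $\mathcal X$ be a finite set of pairwise non-isomorphic indecomposable modules, viewed as a full subcategory. A *functor on* $\mathcal X$ will mean a contravariant $k$-linear functor to finite dimensional vector spaces. These functors are the modules for $\operatorname{End}(\bigoplus_{X\in\mathcal X}X)$, whose global dimension we denote by $\operatorname{gl\,dim}\mathcal X$. We abbreviate $\operatorname{Hom}(-,Y)$ to $(-,Y)$. The projective functors are the $(-,X)$ with $X\in\operatorname{add}\mathcal X$.

### 2.2 Homotopy colimits

**Definition** (Homotopy colimit)**.** Let $\mathbb A$ be a finite poset and let $V$ be a covariant diagram of non-negatively graded chain complexes on $\mathbb A$. We write $L(\mathbb A,V)$ for the total complex of the double complex whose $n$th column is
$$\bigoplus_{\alpha_0<\dots<\alpha_n}V_{\alpha_0}.$$
The horizontal differential is the alternating sum of the maps that omit one $\alpha_i$.

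An order-preserving map $f\colon\mathbb A\to\mathbb B$ induces a map $L(\mathbb A,V\circ f)\to L(\mathbb B,V)$, in which chains that acquire a repetition are sent to zero. The next lemma is a special case of the cofinality theorem [BK72, XI.9].

**Lemma 2.1.** *If $\{\alpha\mid f(\alpha)\geq\beta\}$ has a least element for every $\beta\in\mathbb B$, then $L(\mathbb A,V\circ f)\to L(\mathbb B,V)$ is a quasi-isomorphism.*

*Proof.* It is enough to treat diagrams of vector spaces. Both sides are exact in $V$, so we may assume that $V$ is the projective diagram equal to $k$ on $\{\beta'\mid\beta'\geq\beta\}$ and zero elsewhere. Both sides are then chain complexes of posets with a least element, and the map is an isomorphism on $H_0=k$. □

## 3 Bounding representation dimension

We pass from a subgroup to the whole group with the following form of [BE11, theorem 2.3], which is also the starting point of [Pea19].

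**Theorem 2:**
> Let $B=kGb$ for a central idempotent $b$, and let $D\leq G$ be such that every $B$-module is relatively $D$-projective. Let $M$ be a generator for $kD$ with $M{\uparrow}^G{\downarrow}_D\in\operatorname{add}M$. If $\operatorname{gl\,dim}\operatorname{End}_{kD}(M)\leq d$ and $d\geq2$, then $\operatorname{rep\,dim}B\leq d$.

*Proof.* The module $W=M{\uparrow}^Gb$ is a generator for $B$. Given a $B$-module $X$, theorem 1 provides a complex
$$0\to M_{d-2}\to\dots\to M_0\to X{\downarrow}_D\to0,\qquad M_i\in\operatorname{add}M,$$
on which $\operatorname{Hom}_{kD}(M,-)$ is exact. Induce it to $G$ and multiply by $b$. We have $\operatorname{Hom}_B(W,(-){\uparrow}^Gb)\cong\operatorname{Hom}_{kD}(W{\downarrow}_D,-)$ and $W{\downarrow}_D\in\operatorname{add}M$, so $\operatorname{Hom}_B(W,-)$ is exact on the result. Since $X$ is a summand of $X{\downarrow}_D{\uparrow}^Gb$, the projective dimension of $\operatorname{Hom}_B(W,X)$ is at most $d-2$. Now apply theorem 1. □

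For elementary abelian $D$ we use Peacock's generator, which is built from $kD$ by restricting, inducing and factoring out powers of the radical. He bounds its global dimension by counting the layers of a strongly quasi-hereditary structure, in the sense of [Rin10].

We instead sort its summands according to flags of subgroups. The summands belonging to one flag are defined by monomials, and their global dimension can be estimated from the resolution of $k$ over a truncated polynomial ring. We then show that the resolutions for different flags can be glued, at a cost of at most the length of a flag. The gluing is modelled on Quillen's contractions of subgroup posets [Qui78]. It uses only intersections of subgroups, which is what makes it applicable to groups of larger exponent.

## 4 Homocyclic groups

In this section $q>1$ is a power of $p$, $D\cong(\mathbb Z/q)^r$ with $r\geq1$, and $R=kD$. We fix a set $\mathcal L$ of subgroups of $D$ that is *admissible*: it consists of direct factors of $D$, contains $1$ and $D$, and is closed under intersection. When $q=p$, the set of all subgroups is admissible.

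A *flag* of length $s$ is a chain $\sigma=\{1=Q_0<Q_1<\dots<Q_s=D\}$ in $\mathcal L$. Let $d(\mathcal L)\leq r$ be the greatest length of a flag.

*Notation.* For $Q\leq D$, let $J_Q$ be the ideal of $R$ generated by the elements $g-1$ with $g\in Q$, and put $J_Q^n=R$ for $n\leq0$. Vectors in $\mathbb Z^s$ are compared componentwise and are given a zeroth coordinate equal to $0$. The standard basis is $e_1,\dots,e_s$, and $e_I=\sum_{i\in I}e_i$.

**Definition** ($\mathcal M$)**.** For a flag $\sigma$ of length $s$ and $\lambda\in\mathbb Z^s$, put
$$N(\sigma,\lambda)=R\Big/\sum_{j=1}^sJ_{Q_j}^{\lambda_j+1}.$$
Let $\mathcal M_\sigma$ be the set of non-zero quotients of $R$ of this form, and let $\mathcal M=\bigcup_\sigma\mathcal M_\sigma$.

These are finite sets of pairwise non-isomorphic indecomposable modules, and they contain $R$. If $\sigma\subseteq\tau$ then $\mathcal M_\sigma\subseteq\mathcal M_\tau$. Our bound involves the integer
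$$h=\max\{u+2v\mid u,v\in\mathbb Z_{\geq0},\ u\leq r,\ u+qv\leq r(q-1)\}.$$
Here $v\leq r-1$ and $u+2v\leq u(1-2/q)+2r(1-1/q)$, so
$$h\leq\min\{3r-2,\ 3r-4r/q\}.\tag{1}$$
We will show that $\operatorname{gl\,dim}\mathcal M\leq d(\mathcal L)+h$.

### 4.1 Monomial bases

**Lemma 4.1.** *For any two flags there is a basis of $D$ such that every member of either flag is generated by a subset of the basis.*

*Proof.* Regard $D$ as a $\mathbb Z/q$-module. Its direct factors are its free submodules, and these are injective. Let the flags be $(Q_i)$ and $(H_j)$, and put $V_{i,j}=Q_i\cap H_j$. This is free, say of rank $v_{i,j}$.

The sum $V_{i-1,j}+V_{i,j-1}$ is the cokernel of an embedding of $V_{i-1,j-1}$ in $V_{i-1,j}\oplus V_{i,j-1}$. It is therefore free, and has a free complement $C_{i,j}$ in $V_{i,j}$, of rank $v_{i,j}-v_{i-1,j}-v_{i,j-1}+v_{i-1,j-1}$. By induction $V_{i,j}$ is the sum of the $C_{i',j'}$ with $i'\leq i$ and $j'\leq j$. The ranks of all the $C_{i,j}$ add up to $r$, so their sum is direct. Choose a basis in each of them. □

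We call such a basis $g_1,\dots,g_r$ *adapted* to the flags. Putting $x_i=g_i-1$ gives $R=k[x_1,\dots,x_r]/(x_1^q,\dots,x_r^q)$. We identify a subgroup $Q$ generated by part of the basis with the corresponding subset of $\{1,\dots,r\}$, so that $J_Q=(x_i\mid i\in Q)$. We write $a(Q)=\sum_{i\in Q}a_i$ and $|a|=a(D)$.

Let $\tau=\{H_0<\dots<H_m\}$ be a flag, let $Y=N(\tau,\mu)$, and take a basis adapted to $\sigma$ and $\tau$. Then $Y$ has as a basis the monomials $x^a$ with $a\in\{0,\dots,q-1\}^r$ and $a(H_t)\leq\mu_t$ for all $t$. For any $a\in\{0,\dots,q-1\}^r$ and $0\leq j\leq s$, define
$$f_{t,j}(a)=\mu_t-a(H_t)+\sum_{i\in Q_j\setminus H_t}(q-1-a_i),\qquad \ell_j(a)=\min_{0\leq t\leq m}f_{t,j}(a).$$
Thus $x^a\neq0$ in $Y$ exactly when $\ell_0(a)=0$. In that case we call $\ell(a)=(\ell_1(a),\dots,\ell_s(a))$ the *level* of $x^a$. With $w_j=(q-1)(\operatorname{rank}Q_j-\operatorname{rank}Q_{j-1})$, we have for every $a$
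$$0\leq\ell_j(a)-\ell_{j-1}(a)\leq w_j.\tag{2}$$

**Lemma 4.2.** *For $\lambda\in\mathbb Z^s$, evaluation at $1$ identifies $\operatorname{Hom}(N(\sigma,\lambda),Y)$ with the span of the monomials of $Y$ of level at most $\lambda$.*

*Proof.* The subspace of $Y$ killed by a monomial ideal is spanned by monomials. So let $x^a\neq0$ in $Y$, and choose $b$ supported on $Q_j$, with $x^{a+b}\neq0$ and $|b|$ as large as possible. We must show that $|b|=\ell_j(a)$.

Clearly $|b|\leq f_{t,j}(a)$ for every $t$. Let $t\geq0$ be greatest with $(a+b)(H_t)=\mu_t$. Then $a_i+b_i=q-1$ for all $i\in Q_j\setminus H_t$, since otherwise $b_i$ could be increased. Hence $|b|=f_{t,j}(a)$. □

Suppose that $\tau=\sigma$ and that $\mu_j-\mu_{j-1}\leq w_j$ for all $j$. Then $f_{t,j}\geq f_{j,j}$ for $t<j$, and so
$$\ell_j(a)=\min_{t\geq j}\bigl(\mu_t-a(Q_t)\bigr).\tag{3}$$
Put
$$\Lambda_\sigma=\{\lambda\in\mathbb Z^s\mid0\leq\lambda_j-\lambda_{j-1}\leq w_j\text{ for }1\leq j\leq s\}.$$
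Any non-zero $N(\sigma,\mu)$ equals $N(\sigma,\ell(0))$, and $\ell(0)\in\Lambda_\sigma$ by (2). If $\mu\in\Lambda_\sigma$, then $\ell(0)=\mu$ by (3). So $\Lambda_\sigma$ indexes $\mathcal M_\sigma$ without repetition. For $\kappa,\lambda\in\Lambda_\sigma$, there is a surjection $N(\sigma,\kappa)\to N(\sigma,\lambda)$ if and only if $\kappa\geq\lambda$.

**Lemma 4.3.** *If $Y\in\mathcal M$ and $H\in\mathcal L$, then $Y{\downarrow}_H{\uparrow}^D\in\operatorname{add}\mathcal M$.*

*Proof.* Write $Y=N(\tau,\mu)$ and take a basis adapted to $\tau$ and $\{1,H,D\}$. Then $Y{\downarrow}_H$ is the direct sum of the cyclic modules generated by the non-zero monomials $x^c$ with $c(H)=0$. The summand generated by $x^c$ induces to
$$R\Big/\sum_tJ_{H\cap H_t}^{\mu_t-c(H_t)+1}.$$
The subgroups $H\cap H_t$ form a chain in $\mathcal L$. Discard the trivial ones and keep the least exponent for each repeated one. If $H\neq D$, add the term $J_D^{r(q-1)+1}=0$. This presents the module as a member of $\mathcal M$. □

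### 4.2 A single flag

Fix a flag $\sigma$ of length $s$, and write $N_\lambda=N(\sigma,\lambda)$.

**Lemma 4.4.** *We have $\operatorname{gl\,dim}\mathcal M_\sigma\leq s+h$.*

*Proof.* For $\lambda\in\Lambda_\sigma$ put $T_\lambda=(-,N_\lambda)/(-,\operatorname{rad}N_\lambda)$. For $\kappa\in\Lambda_\sigma$, the space $T_\lambda(N_\kappa)$ is $k$ if $\kappa\geq\lambda$ and zero otherwise. We first show that $\operatorname{pd}T_\lambda\leq h$.

Let $E_\bullet$ be the $\mathbb Z^r$-graded free resolution of $k$ over $R$ obtained by tensoring the periodic resolutions over the rings $k[x_i]/(x_i^q)$. The generators of $E_n$ have degrees $c=\varepsilon+q\beta$, where $\varepsilon\in\{0,1\}^r$, $\beta\in\mathbb Z_{\geq0}^r$ and $n=|\varepsilon|+2|\beta|$. Let $\bar E_\bullet$ be the quotient by the homogeneous components of those degrees $a$ with $a(Q_j)>\lambda_j$ for some $j$. This is a complex of $R$-modules with $\bar E_0=N_\lambda$.

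A generator of degree $c$ contributes a summand $N_\mu$ to $\bar E_n$, where $\mu_j=\lambda_j-c(Q_j)$. This summand is zero unless $|c|\leq\lambda_s\leq r(q-1)$. Therefore $\bar E_n\in\operatorname{add}\mathcal M_\sigma$, and $\bar E_n=0$ for $n>h$.

Formula (3) applies to each of these summands. It shows that a monomial of $\bar E_n$ of degree $a$ has level $\bigl(\min_{t\geq j}(\lambda_t-a(Q_t))\bigr)_j$, which depends only on $a$. By lemma 4.2, the complex $\operatorname{Hom}(N_\kappa,\bar E_\bullet)$ is thus a direct sum of whole homogeneous components of $E_\bullet$. Each of these is exact, apart from the component of degree $0$, which is spanned by $1\in E_0$. Hence $(-,\bar E_\bullet)$ is a projective resolution of $T_\lambda$ of length at most $h$.

For $I\subseteq\{1,\dots,s\}$, let $U_I$ be the subfunctor of $T_\lambda$ supported on $\{\kappa\in\Lambda_\sigma\mid\kappa\geq\lambda+e_I\}$. Since $\Lambda_\sigma$ is closed under componentwise minimum, this set is empty or has a least element $\nu$. Accordingly $U_I=0$ or $U_I\cong T_\nu$. The inclusions, taken with alternating signs, form a complex
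$$0\to U_{\{1,\dots,s\}}\to\dots\to\bigoplus_{|I|=1}U_I\to T_\lambda\to0.$$
Its value at $N_\kappa$, for $\kappa\geq\lambda$, is the augmented chain complex of the simplex on $\{j\mid\kappa_j>\lambda_j\}$. So it resolves the simple functor at $N_\lambda$, which therefore has projective dimension at most $s+h$. □

The next lemma compares different flags.

**Lemma 4.5.** *Let $0<j<s$ and let $Y=N(\tau,\mu)$. Suppose that each member $H_t$ of $\tau$ satisfies*
$$H_t\geq Q_{j+1}\qquad\text{or}\qquad H_t\cap Q_j\leq Q_{j-1}.\tag{4}$$
*Then the minimal projective resolution of the functor $(-,Y)$ on $\mathcal M_\sigma$ involves only modules in $\mathcal M_{\sigma\setminus\{Q_j\}}$.*

*Proof.* Take a basis adapted to $\sigma$ and $\tau$. Let $A$ be the set of indices $Q_j\setminus Q_{j-1}$, let $R_A$ be the subalgebra of $R$ generated by the $x_i$ with $i\in A$, and put $\delta=e_j+\dots+e_s$.

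(a) *An associated graded module.* For an $R$-module $Z$ and $\lambda\in\mathbb Z^s$, put
$$Z(\lambda)=\operatorname{Hom}(N_\lambda,Z)\subseteq Z,\qquad \operatorname{gr}_\lambda Z=Z(\lambda)\Big/\sum_{u=1}^sZ(\lambda-e_u).$$
For $i\in A$ we have $x_iZ(\lambda)\subseteq Z(\lambda-\delta)$. Hence
$$\operatorname{gr}'Z=\bigoplus_{\lambda_j<\lambda_{j+1}}\operatorname{gr}_\lambda Z$$
is a graded $R_A$-module, functorial in $Z$, on which the $x_i$ have degree $-\delta$.

Suppose that $Z=Y$ or $Z\in\mathcal M_\sigma$. By lemma 4.2, the complex with $n$th term $\bigoplus_{|I|=n}Z(\lambda-e_I)$ is a sum of augmented chain complexes of simplices, one for each monomial of level at most $\lambda$. Its only homology is therefore $\operatorname{gr}_\lambda Z$, in degree zero, and this has as a basis the monomials of level $\lambda$.

By lemma 4.4 the minimal resolution of $(-,Y)$ comes from a finite complex $M_\bullet\to Y$, with terms $M_n\in\operatorname{add}\mathcal M_\sigma$. The sequence $M_\bullet(\lambda)\to Y(\lambda)\to0$ is exact for every $\lambda\in\mathbb Z^s$. The preceding paragraph then shows that
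$$\dots\to\operatorname{gr}'M_1\to\operatorname{gr}'M_0\to\operatorname{gr}'Y\to0\tag{5}$$
is exact.

(b) *The $R_A$-module $\operatorname{gr}'Y$ is free, on generators whose degrees $\kappa$ satisfy $\kappa_j-\kappa_{j-1}=w_j$.* Let $x^a$ be a monomial of $Y$ with $\ell_j(a)<\ell_{j+1}(a)$, and let $a'\in\{0,\dots,q-1\}^r$ agree with $a$ outside $A$. For $u\geq j$, every coordinate in $A$ has coefficient $-1$ in $f_{t,u}$. So
$$\ell_u(a')=\ell_u(a)+a(A)-a'(A)\qquad(u\geq j).$$
In particular $\ell_j(a')<\ell_{j+1}(a')$. If $H_t\geq Q_{j+1}$ and $u\leq j$, then
$$f_{t,u}(a')=f_{t,j+1}(a')\geq\ell_{j+1}(a')>\ell_j(a')\geq\ell_u(a').$$
By (4), for $u\leq j$ the minimum defining $\ell_u(a')$ may therefore be taken over those $t$ for which $H_t$ is disjoint from $A$. For such $t$, the function $f_{t,u}$ does not involve the coordinates in $A$ when $u<j$, and $f_{t,j}(a')-f_{t,j-1}(a')=w_j-a'(A)$. Hence
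$$\ell_u(a')=\ell_u(a)\quad(0\leq u<j),\qquad\ell_j(a')-\ell_{j-1}(a')=w_j-a'(A).$$
The case $u=0$ shows that $x^{a'}\neq0$ in $Y$, and its level is $\ell(a)+(a(A)-a'(A))\delta$. As $a'$ varies, these monomials span a free $R_A$-summand of $\operatorname{gr}'Y$, generated by the one with $a'(A)=0$. This proves (b).

(c) *Conclusion.* Call $\lambda\in\Lambda_\sigma$ *interior* if $\lambda_j<\lambda_{j+1}$ and $\lambda_j-\lambda_{j-1}<w_j$. If $\lambda$ is not interior, then $J_{Q_j}^{\lambda_j+1}$ lies in $J_{Q_{j+1}}^{\lambda_{j+1}+1}$ or in $J_{Q_{j-1}}^{\lambda_{j-1}+1}$, so $N_\lambda\in\mathcal M_{\sigma\setminus\{Q_j\}}$.

Suppose that $M_\bullet$ has a summand $N_\lambda$ with $\lambda$ interior, and choose one with $\lambda_s$ greatest. Define
$$\Theta_n(Z)=\operatorname{Tor}_n^{R_A}(k,\operatorname{gr}'Z)_\lambda.$$
By (b) we have $\Theta_n(Y)=0$ for all $n\geq0$. Now let $N_\nu$, with $\nu\in\Lambda_\sigma$, be any summand of $M_\bullet$.

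If $\nu$ is not interior, then (b) applies to $N_\nu$, because the flag $\sigma\setminus\{Q_j\}$ satisfies (4). So $\Theta_n(N_\nu)=0$ for all $n$.

If $\nu$ is interior, then $\nu_s\leq\lambda_s$. The space $\Theta_n(N_\nu)$ is a subquotient of a sum of spaces $\operatorname{gr}_{\lambda+i\delta}N_\nu$ with $i\geq n$. By (3), a monomial $x^a$ of level $\lambda+i\delta$ has $\nu_s-|a|=\lambda_s+i$. This forces $a=0$, $i=0$ and $\nu=\lambda$. So the only non-zero value is $\Theta_0(N_\lambda)=k$.

All higher $\Theta_n$ thus vanish on the modules in (5), and $\Theta_0(Y)=0$. It follows that $\Theta_0(M_\bullet)$ is a non-zero exact complex. By minimality, the entries of its differentials are induced by nilpotent endomorphisms of $N_\lambda$. These act as zero on the one-dimensional space $\Theta_0(N_\lambda)$, which is a contradiction. □

### 4.3 Bounding the global dimension

**Theorem 3:**
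> For every admissible set $\mathcal L$ we have $\operatorname{gl\,dim}\mathcal M\leq d(\mathcal L)+h$.

*Proof.* For a functor $F$ on $\mathcal M$ and a flag $\sigma$, let $C_\sigma(F)$ be the bar complex with $n$th term
$$\bigoplus_{X_0,\dots,X_n\in\mathcal M_\sigma}F(X_0)\otimes_k\operatorname{Hom}(X_1,X_0)\otimes_k\dots\otimes_k\operatorname{Hom}(X_n,X_{n-1})\otimes_k(-,X_n).$$
This is a complex of projective functors on $\mathcal M$, with an augmentation to $F$. The complex depends only on the restriction of $F$ to $\mathcal M_\sigma$, and is an exact functor of that restriction. If $\sigma\subseteq\sigma'$ then $C_\sigma(F)\subseteq C_{\sigma'}(F)$.

On $\mathcal M_\sigma$ the bar complex is a projective resolution of $F$, so it is homotopy equivalent to the minimal one. Such an equivalence comes from an equivalence of complexes in $\operatorname{add}\mathcal M_\sigma$, and so remains valid on $\mathcal M$. With lemma 4.4 this gives the first two of the following facts.

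1. If $\sigma$ has length $s$, then $C_\sigma(F)$ is homotopy equivalent to a complex of projectives in degrees $0,\dots,s+h$.
2. If $Y\in\mathcal M_\sigma$, then $C_\sigma((-,Y))\to(-,Y)$ is a quasi-isomorphism.
3. In the situation of lemma 4.5, the inclusion $C_{\sigma\setminus\{Q_j\}}((-,Y))\to C_\sigma((-,Y))$ is a quasi-isomorphism.

For the third, exactness and lemma 4.5 reduce us to the case $Y\in\mathcal M_{\sigma\setminus\{Q_j\}}$, which follows from the second.

For $\mathcal S\subseteq\mathcal L$, let $\mathbb F(\mathcal S)$ be the poset of flags contained in $\mathcal S$, ordered by inclusion. We claim that the augmentation
$$L(\mathbb F(\mathcal L),C(F))\longrightarrow F\tag{6}$$
is a quasi-isomorphism.

The claim implies the theorem. Indeed, the left side has a finite filtration whose factors are the complexes $C_{\sigma_0}(F)$ shifted by $n$, one for each chain $\sigma_0\subsetneq\dots\subsetneq\sigma_n$. If $\sigma_0$ has length $s$, then $s+n\leq d(\mathcal L)$. So fact 1 gives $\operatorname{Ext}^i(F,-)=0$ for $i>d(\mathcal L)+h$.

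Both sides of (6) are exact in $F$. By taking a projective resolution, we may assume that $F=(-,Y)$ with $Y\in\mathcal M_\tau$, where $\tau=\{H_0<\dots<H_m\}$. Write $C=C(F)$ and put
$$\mathcal S_t=\tau\cup\{Q\in\mathcal L\mid Q\leq H_t\},$$
so that $\mathcal S_m=\mathcal L$ and $\mathcal S_0=\tau$. We pass from $\mathcal S_t$ to $\mathcal S_{t-1}$ by deleting the subgroups $Q<H_t$ with $Q\not\leq H_{t-1}$, one at a time, always choosing a minimal one. We show that no deletion changes the homology of the homotopy colimit.

Let $\mathcal S$ be the current set and $Q$ the subgroup to be deleted, and put $Q'=Q\cap H_{t-1}\in\mathcal S$. By minimality, every member of $\mathcal S$ properly contained in $Q$ lies in $Q'$. Also $H_t$ is comparable with every member of $\mathcal S$. So adjoining $Q'$ and $H_t$ to a flag of $\mathcal S$ that contains $Q$ gives another flag. Put
$$\mathbb F'=\{\sigma\in\mathbb F(\mathcal S)\mid Q\notin\sigma\text{ or }\{Q',H_t\}\subseteq\sigma\},\qquad\mathbb F''=\mathbb F(\mathcal S\setminus\{Q\})\subseteq\mathbb F'.$$
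By lemma 2.1, the map $L(\mathbb F',C)\to L(\mathbb F(\mathcal S),C)$ is a quasi-isomorphism.

Let $g\colon\mathbb F'\to\mathbb F''$ be the map that deletes $Q$. It also satisfies the hypothesis of lemma 2.1, the least element for $\beta$ being $\beta$ itself. As $g$ is the identity on $\mathbb F''$, the first map in
$$L(\mathbb F'',C)\longrightarrow L(\mathbb F',C\circ g)\longrightarrow L(\mathbb F',C)$$
is a quasi-isomorphism. If $\sigma\in\mathbb F'$ has $Q_j=Q$, then $Q_{j-1}=Q'$ and $Q_{j+1}\leq H_t$. Thus $H_u\geq Q_{j+1}$ for $u\geq t$, and $H_u\cap Q_j\leq Q_{j-1}$ for $u<t$. By fact 3 each inclusion $C_{g(\sigma)}\to C_\sigma$ is a quasi-isomorphism, and hence so is the second map.

It follows that $L(\mathbb F(\tau),C)\to L(\mathbb F(\mathcal L),C)$ is a quasi-isomorphism. Since $\tau$ is the greatest element of $\mathbb F(\tau)$, lemma 2.1 shows that $C_\tau\to L(\mathbb F(\tau),C)$ is one too. These maps commute with the augmentations, so fact 2 proves the claim. □

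**Theorem 4:**
> If a block $B$ of $kG$ has an elementary abelian defect group of rank $r\geq1$, then
> $$\operatorname{rep\,dim}B\leq\min\{4r-2,\ 4r(1-1/p)\}.$$
> The same bound holds for $kG$ if its Sylow $p$-subgroup is elementary abelian of rank $r$.

*Proof.* Let $D$ be the defect group or the Sylow subgroup, respectively. Let $\mathcal L$ consist of all subgroups of $D$, and put $M=\bigoplus_{X\in\mathcal M}X$.

Let $g\in G$ and $Q=D\cap g^{-1}Dg$. The embedding $x\mapsto gxg^{-1}$ of $Q$ in $D$ extends to an automorphism of $D$, and automorphisms permute $\mathcal M$. Hence $(M\otimes g){\downarrow}_Q\cong M{\downarrow}_Q$. The Mackey formula and lemma 4.3 now give $M{\uparrow}^G{\downarrow}_D\in\operatorname{add}M$. The result follows from theorems 2 and 3 and inequality (1). □

## 5 Abelian Sylow subgroups

When $q>p$, the set of all subgroups of $(\mathbb Z/q)^r$ is not admissible. However, the Mackey formula involves only intersections of Sylow subgroups, and we can control these with the classification of finite simple groups.

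**Theorem 5:** *Walter* [Wal69] *for $p=2$; Fong and Harris* [FH93, section 5]
> If $G$ has an abelian Sylow $p$-subgroup and $O_{p'}(G)=1$, then $O^{p'}(G)$ is the direct product of an abelian $p$-group and a possibly empty family of non-abelian simple groups.

The next lemma assembles known facts about these simple groups; compare [Mal14].

**Lemma 5.1.** *Let $S$ be a non-abelian simple group with an abelian Sylow $p$-subgroup $P\neq1$. Then $P$ is homocyclic, and elementary abelian if $p=2$. The intersection of $P$ with any family of Sylow $p$-subgroups of $S$ is a direct factor of $P$.*

*Proof.* There is nothing to prove if $P$ is elementary abelian. By the known list of simple groups with abelian Sylow subgroups [Wal69, FH93, SZ15], this covers $p=2$, the alternating, sporadic and Tits groups, and groups of Lie type in characteristic $p$. (We regard ${}^2G_2(3)'$ as $\mathrm{PSL}_2(8)$.)

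So let $p$ be odd and $S=\mathbf G^F/Z(\mathbf G)^F$, where $\mathbf G$ is a simple, simply connected algebraic group in characteristic different from $p$ and $F$ is a Steinberg endomorphism. If $p$ divides $|Z(\mathbf G)^F|$, then the same list shows that $\mathbf G$ has type $A_2$ and $P\cong C_3\times C_3$. We may therefore assume that $Z(\mathbf G)^F$ is a $p'$-group, and work in $\mathbf G^F$.

We use three results. In them $q_0$ is the parameter of $(\mathbf G,F)$, and for the Suzuki and Ree groups cyclotomic polynomials are factorised over $\mathbb Q(\sqrt2)$ or $\mathbb Q(\sqrt3)$.

(a) Since $p$ is odd and $P$ is abelian, exactly one cyclotomic factor $\Phi$ of the order polynomial of $\mathbf G$ has $p\mid\Phi(q_0)$ [EM16, section 3].

(b) The order polynomial of an $F$-stable torus divides that of $\mathbf G$. Each such torus, and $\mathbf G$ itself, contains an $F$-stable torus whose order polynomial is the full power $\Phi^n$ dividing its own. The fixed points of this subtorus form a group $(\mathbb Z/\Phi(q_0))^n$ [BM92, EM16].

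(c) If $p$ is good for $\mathbf G$, then the connected centraliser of an abelian $p$-subgroup of $\mathbf G^F$ is an $F$-stable Levi subgroup [CE94, proposition 2.1].

By the order formulae, (a) excludes $p=3$ in types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, and $p=5$ in type $E_8$. So $p$ is good. Let $q$ be the $p$-part of $\Phi(q_0)$. By (a) and (b), the Sylow $p$-subgroup of $\mathbf T^F$ is a free $\mathbb Z/q$-module for every $F$-stable torus $\mathbf T$, and each Sylow $p$-subgroup of $\mathbf G^F$ lies in such a torus. In particular $P$ is homocyclic of exponent $q$.

Let $Q$ be an intersection as in the statement, and put $\mathbf L=C^\circ_{\mathbf G}(Q)$. A Sylow subgroup containing $Q$ lies in a torus that centralises $Q$, and hence in $\mathbf L^F$. It therefore contains the Sylow $p$-subgroup of $Z(\mathbf L)^F$. As $Q\leq Z(\mathbf L)^F$, it follows that $Q$ is that Sylow subgroup.

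Since $\mathbf L$ is a Levi subgroup, $Z(\mathbf L)/Z^\circ(\mathbf L)$ is a quotient of the finite group $Z(\mathbf G)$. On a finite abelian group the kernel and cokernel of $F-1$ have the same order, so the order of $(Z(\mathbf L)/Z^\circ(\mathbf L))^F$ divides $|Z(\mathbf G)^F|$. Thus $Q$ is the Sylow $p$-subgroup of $Z^\circ(\mathbf L)^F$. It is a free $\mathbb Z/q$-module, and so a direct factor of $P$. □

**Theorem 6:**
> Let $k$ be algebraically closed. If $G$ has an abelian Sylow $p$-subgroup of rank $r\geq1$, then
> $$\operatorname{rep\,dim}kG\leq4r-2.$$
> If $p=2$, or if $G$ is $p$-solvable, then $\operatorname{rep\,dim}kG\leq3r-1$.

*Proof.* It is enough to bound each block, and we first apply Fong's reductions [Fon61]. A block lying over an irreducible character $\theta$ of $O_{p'}(G)$ is Morita equivalent to a block of the inertia group of $\theta$. If $\theta$ is $G$-stable, the block is Morita equivalent to a block of a central $p'$-extension of $G/O_{p'}(G)$. These steps replace the Sylow subgroup by one of its subgroups and preserve $p$-solvability. By induction on $|G:O_{p'}(G)|$, we may therefore assume that $O_{p'}(G)$ is central. We may also assume that the Sylow subgroup $P$ is still non-trivial.

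The Sylow $p$-subgroups of $G$ and their intersections now map isomorphically onto those of $\bar G=G/O_{p'}(G)$. By theorem 5,
$$O^{p'}(\bar G)=A\times S_1\times\dots\times S_m,\qquad P=A\times D_1\times\dots\times D_m,$$
where $A=O_p(\bar G)$ and $D_i$ is a Sylow subgroup of the simple group $S_i$. For $i\leq m$, let $\mathcal L_i$ consist of $1$ and the intersections of $D_i$ with families of Sylow $p$-subgroups of $S_i$. By lemma 5.1, $D_i$ is homocyclic and $\mathcal L_i$ is admissible.

The group $N_G(P)$ acts on $A$ through a $p'$-group. Hence $A=D_{m+1}\times\dots\times D_n$, with each factor non-trivial, homocyclic and $N_G(P)$-stable [Gor80, theorem 5.2.2]. For $i>m$ put $\mathcal L_i=\{1,D_i\}$.

Then $N_G(P)$ permutes the pairs $(D_i,\mathcal L_i)$, and every intersection $P\cap g^{-1}Pg$ is a product $\prod_iQ_i$ with $Q_i\in\mathcal L_i$. Let $M_i$ be the direct sum of the modules in the set $\mathcal M$ attached to $(D_i,\mathcal L_i)$. The $kP$-module
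$$M=M_1\otimes_k\dots\otimes_kM_n$$
is an $N_G(P)$-stable generator.

Let $g\in G$ and $Q=P\cap g^{-1}Pg$. Both $P$ and $g^{-1}Pg$ are Sylow subgroups of $C_G(Q)$, so $gc\in N_G(P)$ for some $c\in C_G(Q)$. Therefore
$$(M\otimes g){\downarrow}_Q\cong(M\otimes gc){\downarrow}_Q\cong M{\downarrow}_Q.$$
The Mackey formula and lemma 4.3, applied in each factor, give $M{\uparrow}^G{\downarrow}_P\in\operatorname{add}M$.

Finally, $\operatorname{End}_{kP}(M)=\bigotimes_i\operatorname{End}_{kD_i}(M_i)$, and the simple modules of each factor are one-dimensional. Tensoring their projective resolutions gives
$$\operatorname{gl\,dim}\operatorname{End}_{kP}(M)\leq\sum_i\operatorname{gl\,dim}\operatorname{End}_{kD_i}(M_i).$$
Let $r_i$ be the rank of $D_i$. By theorem 3 and (1), the $i$th term is at most $4r_i-2$. It is at most $3r_i-1$ when $i>m$, and at most $2r_i\leq3r_i-1$ when $p=2$ and $i\leq m$. If $G$ is $p$-solvable then $m=0$. Since $\sum_ir_i\leq r$, theorem 2 gives both assertions. □

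## References

[Aus71] Auslander, *Representation dimension of Artin algebras*, Queen Mary College Mathematics Notes, 1971.

[BE11] Bergh and Erdmann, *The representation dimension of Hecke algebras and symmetric groups*, Adv. Math. **228** (2011).

[BK72] Bousfield and Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, Springer, 1972.

[BM92] Broué and Malle, *Théorèmes de Sylow génériques pour les groupes réductifs sur les corps finis*, Math. Ann. **292** (1992).

[CE94] Cabanes and Enguehard, *On unipotent blocks and their ordinary characters*, Invent. Math. **117** (1994).

[EM16] Enguehard and Michel, *The Sylow subgroups of a finite reductive group*, arXiv:1602.01424.

[FH93] Fong and Harris, *On perfect isometries and isotypies in finite groups*, Invent. Math. **114** (1993).

[Fon61] Fong, *On the characters of $p$-solvable groups*, Trans. Amer. Math. Soc. **98** (1961).

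[Gor80] Gorenstein, *Finite groups*, second edition, Chelsea, 1980.

[Iya03] Iyama, *Finiteness of representation dimension*, Proc. Amer. Math. Soc. **131** (2003).

[Mal14] Malle, *On the inductive Alperin–McKay and Alperin weight conjecture for groups with abelian Sylow subgroups*, J. Algebra **397** (2014).

[Opp07] Oppermann, *A lower bound for the representation dimension of $kC_p^n$*, Math. Z. **256** (2007).

[Pea19] Peacock, *An upper bound for the representation dimension of group algebras with an elementary abelian Sylow $p$-subgroup*, arXiv:1802.07813; published 2019.

[Qui78] Quillen, *Homotopy properties of the poset of nontrivial $p$-subgroups of a group*, Adv. Math. **28** (1978).

[Rin10] Ringel, *Iyama's finiteness theorem via strongly quasi-hereditary algebras*, J. Pure Appl. Algebra **214** (2010).

[Rou06] Rouquier, *Representation dimension of exterior algebras*, Invent. Math. **165** (2006).

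[SZ15] Shen and Zhou, *Finite simple groups with some abelian Sylow subgroups*, arXiv:1510.03665.

[Wal69] Walter, *The characterization of finite groups with abelian Sylow 2-subgroups*, Ann. of Math. **89** (1969).

[Xi00] Xi, *On the representation dimension of finite dimensional algebras*, J. Algebra **226** (2000).

[Xi20] Xi, *Representation dimensions linked by Frobenius bimodules with applications to group algebras*, arXiv:2007.00139.
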